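\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{thmint}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\gal}{\textnormal{Gal}}
\newcommand{\bfsigma}{{\boldsymbol\sigma}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[Two-generated absolute Galois groups]{On fields with a two-generated absolute Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Junker and Koenigsmann conjecture that every infinite field with a finitely generated absolute Galois group is ample. We prove that every field has a separable algebraic extension with a two-generated absolute Galois group in which no minimal intermediate extension is of almost simple or product type. Consequently, the conjecture implies that every curve is dominated by a tower of covers of the line in which these two types of monodromy do not occur. We show that the corresponding statement for abelian varieties is true. The conjecture itself is not settled here.

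The same method gives an algebraic extension of $\bbQ$ which is PAC, has a free absolute Galois group of rank two, and is a PAC extension of no proper subfield.
\end{abstract}
\maketitle

\section{Introduction and Results}
This work is about the fixed fields of finitely many Galois automorphisms, and about how far an individual field of this kind can be from a random one. We first recall what is known and conjectured, and then describe the results and the method.

\subsection{Almost All Automorphisms and All Automorphisms}
For a field $K$ and a tuple $\bfsigma\in\gal(K)^e$, let $K_s(\bfsigma)$ be the fixed field of $\bfsigma$ in the separable closure of $K$. Suppose that $K$ is countable and Hilbertian. By theorems of Jarden, for almost all $\bfsigma$ this field is pseudo algebraically closed (PAC), and its absolute Galois group is the free profinite group $\hat F_e$ (\cite{FJ}, Chapter~18). Jarden and Razon \cite{JR} prove that it is almost surely a PAC extension of $K$. Here $M/K$ is a \textbf{PAC extension} if for every absolutely irreducible $M$-variety $V$ of dimension $r\geq1$ and every separable dominant rational map $\nu\colon V\to\bbA^r$ over $M$, some point of $V(M)$ is mapped into $K^r$. Bary-Soroker \cite{BS} develops the Galois theory of such extensions and applies it to the fields $K_s(\bfsigma)$.

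Much less is known when `almost all' is replaced by `all'. A field is \textbf{ample}, or large, if every curve over it with a smooth rational point has infinitely many rational points. Junker and Koenigsmann \cite{JK} conjecture that an infinite field with a finitely generated absolute Galois group is ample. Larsen \cite{La} conjectures that for $K$ finitely generated and infinite, every nonzero abelian variety has infinite rank over every $K_s(\bfsigma)$. Using the Hales--Jewett theorem, Im and Larsen \cite{IL} prove the assertion of the first conjecture for split hyperelliptic curves. See \cite{BSF} for a survey, and \cite{CFTY} for a recent discussion of the stronger version for small absolute Galois groups, which is also open.

We neither prove nor refute these conjectures. We show that the first one has a strong geometric consequence, and that the analogous consequence of the second one holds.

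\subsection{Principal Extensions}
A finite separable extension $L'/L$ is \textbf{minimal} if $L'\neq L$ and there is no field strictly between them. Let $G$ be the Galois group of its Galois closure, $V$ the subgroup fixing $L'$, and $S$ the socle of $G$. Since $G$ is primitive, $S$ is either abelian or a direct product of nonabelian simple groups.

We call $L'/L$ \textbf{principal} if $S$ is abelian, or if the projection of $V\cap S$ to each simple factor of $S$ is trivial or surjective. In the O'Nan--Scott classification these are the affine, holomorph, diagonal and twisted wreath types; the almost simple and product types are excluded. For example, a minimal extension with solvable $G$ is principal. An extension of degree $n\geq5$ with group $A_n$ or $S_n$ is not.

\begin{thmint}\label{thm:main}
Let $K$ be any field. There exists $\bfsigma\in\gal(K)^2$ such that $M=K_s(\bfsigma)$ has the following properties for every field $L$ with $K\subseteq L\subseteq M$.
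\begin{enumerate}
\item If $F/L$ is a finite Galois extension whose group is almost simple with socle $T$, then the image of $\gal(M)$ in $\gal(F/L)$ contains $T$.
\item Every minimal extension of $L$ in $M$ is principal.
\end{enumerate}
\end{thmint}

In particular, a polynomial of degree $n\geq5$ whose group over \emph{some} intermediate field of $M/K$ is $A_n$ or $S_n$ stays irreducible over $M$.

\subsection{Uniformization of Curves}
Zariski \cite{Za} proves that a general complex curve of genus at least $7$ has no map to $\bbP^1$ with solvable monodromy. It is an open problem, going back to Enriques and Zariski, whether every complex curve is at least \emph{dominated} by a curve with such a map. The expected answer is negative; see \cite{PS}. Moreover, every indecomposable map to $\bbP^1$ from a general curve of large genus has alternating or symmetric monodromy, in the natural action \cite{GS}.

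Call a cover of curves principal if its function field extension is. The Junker--Koenigsmann conjecture forces a positive answer to the problem of Enriques and Zariski with `principal' in place of `solvable'.

\begin{thmint}\label{thm:uniformization}
Assume that every infinite field whose absolute Galois group is generated by two elements is ample. Then for every smooth projective curve $C$ over an algebraically closed field there are a tower of principal covers
\[
Y_m\to Y_{m-1}\to\cdots\to Y_0=\bbP^1
\]
and a nonconstant morphism $Y_m\to C$.
\end{thmint}

Thus one curve without such a uniformization would refute the conjecture.

\subsection{Abelian Varieties}
It is natural to look for such a curve through its Jacobian. This cannot succeed: in characteristic $0$, every nonzero abelian variety receives a nonconstant map from a tower of affine covers of the line (Proposition~\ref{prop:affine}). Accordingly, the fields of Theorem~\ref{thm:main} can satisfy the conclusion of Larsen's conjecture.

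\begin{thmint}\label{thm:rank}
If $K$ is a number field, then $\bfsigma$ in Theorem~\ref{thm:main} can be chosen so that every nonzero abelian variety over $M$ has infinite rank.
\end{thmint}

\subsection{PAC Fields which are PAC over no Proper Subfield}
The main theorem of \cite{BS} implies that a Galois extension of $\bbQ$ other than $\tilde\bbQ$ is a PAC extension of no proper subfield. Some of these Galois extensions are PAC fields, but their absolute Galois groups are not finitely generated. We obtain examples with the same absolute Galois group as a random $K_s(\sigma_1,\sigma_2)$.

\begin{thmint}\label{thm:PAC}
Let $K$ be a countable Hilbertian field of characteristic $0$. There exists $\bfsigma\in\gal(K)^2$ such that $M=K_s(\bfsigma)$ is a PAC field, $\gal(M)\cong\hat F_2$, and $M$ is a PAC extension of no proper subfield containing $K$.
\end{thmint}

For $K=\bbQ$ this covers all proper subfields.

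\subsection{Full Pairs}
The proofs rest on a lifting property for certain pairs of elements of a finite group, which we call \emph{full} (Proposition~\ref{prop:lifting}). It uses a theorem of Lucchini and Menegazzo, and therefore the classification of finite simple groups.

The idea of retaining features of a finite group in a two-generated subgroup appears in work of Lucchini, Morigi and Shumyatsky \cite{LMS}, which is the closest group theoretic result that I know. Here we have to control all overgroups of the subgroup at once. The covers used for Theorem~\ref{thm:rank} are a ramified variant of the special subvarieties of Prym varieties \cite{Be}. The last step of the proof of Theorem~\ref{thm:PAC} adapts the wreath product argument of \cite{BS}.

\section{Preliminaries}
We collect the known results that will be used.

\subsection{Generators of Finite Groups}

\begin{fact}[Lucchini--Menegazzo \cite{LM}]\label{fact:LM}
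Let $G$ be a finite group with a unique minimal normal subgroup $N$. If $G/N$ can be generated by two elements, then so can $G$.
\end{fact}

\begin{fact}[Gasch\"utz; \cite{FJ}, Lemma~17.7.2]\label{fact:Gaschutz}
Let $G\to\bar G$ be an epimorphism of finite groups. If $G$ can be generated by two elements, then every generating pair of $\bar G$ lifts to a generating pair of $G$.
\end{fact}

\subsection{Covers and Specializations}\label{sec:covers}
Let $L$ be a field of characteristic $0$ and $X$ a smooth projective absolutely irreducible curve over $L$. A cover $u\colon X\to\bbP^1$ of degree $n$ is \textbf{simple} if each geometric fiber has at least $n-1$ points. Its geometric monodromy group is transitive and generated by transpositions, so it is $S_n$.

A general pencil in a very ample linear system $|D|$ defines a simple cover $u$. Let $B$ be a finite set of geometric points of $X$. For each $b\in B$ the system $|D-b|$ has no base points, so its general member is reduced and disjoint from $B$. Hence, for a general pencil, $u$ is injective on $B$ and $u(B)$ contains no branch point of $u$. If $D$ is defined over $L$, there is such a pencil over $L$, because $L$ is infinite.

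\begin{fact}[\cite{FJ}, Corollary~12.2.3 and Lemma~13.1.1]\label{fact:Hilbert}
Let $L$ be Hilbertian, $E/L$ finite and separable, and $X\to\bbP^1$ a separable cover over $L$ whose geometric and arithmetic monodromy groups both equal $W$. Then for infinitely many $a\in L$ the fiber over $a$ is \'etale, and its splitting field $F$ has group $W$ over $L$ and is linearly disjoint from $E$ over $L$.
\end{fact}

\subsection{Ample Fields}

\begin{fact}[Fehm \cite{Fe}]\label{fact:Fehm}
Let $M$ be ample, $M_0$ a proper subfield, and $C\subseteq\bbA^n$ a curve over $M$ with a smooth $M$-point. Then $C(M)\not\subseteq M_0^n$.
\end{fact}

\begin{fact}[Fried--V\"olklein \cite{FV}]\label{fact:FV}
Let $M$ be a PAC field of characteristic $0$. Then every finite group is regular over $M$, that is, it is the group of a Galois extension of $M(t)$ which is regular over $M$.
\end{fact}

\section{Full Pairs and Their Lifting Property}
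Throughout this section $\calS$ is a class of nonabelian finite simple groups, closed under isomorphism.

\subsection{Basic Properties}
Let a group $H$ act on a finite group $N$. An \textbf{$H$-section} of $N$ is a quotient $X/Y$, where $X$ and $Y$ are $H$-invariant subgroups of $N$ and $Y$ is normal in $X$.

\begin{definition}
We say that $H$ is \textbf{$\calS$-full on $N$} if the following holds. Whenever an $H$-section of $N$ is a direct product of groups in $\calS$ and $T$ is one of its simple factors, every inner automorphism of $T$ is induced by an element of $H$ that stabilizes $T$.

A pair $\bfg=(g_1,g_2)$ in a finite group $G$ is \textbf{$\calS$-full} if $\langle\bfg\rangle$, acting by conjugation, is $\calS$-full on $G$. A pair in a profinite group is $\calS$-full if its image in every finite quotient is.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $H$ act on a finite group $N$.
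\begin{enumerate}
\item If $H$ is $\calS$-full on $N$, then it is $\calS$-full on every $H$-section of $N$.
\item Let $N_0$ be an $H$-invariant normal subgroup of $N$. If $H$ is $\calS$-full on $N_0$ and on $N/N_0$, then it is $\calS$-full on $N$.
\item If $N$ is solvable, or if $H$ induces all inner automorphisms of $N$, then $H$ is $\calS$-full on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
A section of a section is a section, which gives (a).

For (b), let $X/Y$ and $T$ be as in the definition. Replace $X/Y$ by the product of the $H$-conjugates of $T$. Then $X/Y$ has no proper nontrivial $H$-invariant normal subgroup, so $Y(X\cap N_0)$ equals $Y$ or $X$. Accordingly, there is an $H$-equivariant isomorphism
\[
X/Y\cong XN_0/YN_0\qquad\text{or}\qquad X/Y\cong (X\cap N_0)/(Y\cap N_0).
\]
In both cases the hypothesis applies.

For (c), the condition is empty when $N$ is solvable. In the other case, take $x\in X$ whose image lies in $T$. An element of $H$ that acts on $N$ as conjugation by $x$ stabilizes $T$ and induces the required automorphism.
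\end{proof}

\subsection{The Lifting Property}

\begin{proposition}\label{prop:lifting}
Let $\pi\colon G\to\bar G$ be an epimorphism from a profinite group onto a finite group. Then every $\calS$-full pair $\bar\bfg$ in $\bar G$ lifts to an $\calS$-full pair in $G$.
\end{proposition}

\begin{proof}
\textbf{Step A.} \textit{$G$ is finite.}
By induction on $|\ker\pi|$ we may assume that $N=\ker\pi$ is a minimal normal subgroup of $G$. By Lemma~\ref{lem:basic}(b), it suffices to find a lift that generates a group which is $\calS$-full on $N$. Let $(g_1,g_2)$ be any lift. If $N$ is abelian, it already has this property.

Otherwise $N$ is a product of nonabelian simple groups. Put $G_1=\pi^{-1}(\langle\bar\bfg\rangle)$. Collecting the simple factors into $G_1$-orbits, write
\[
N=N_1\times\cdots\times N_r,
\]
where each $N_j$ is a minimal normal subgroup of $G_1$. Let $C_j$ be the centralizer of $N_j$ in $G_1$. It contains $N_i$ for all $i\neq j$.

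The group $G_1/C_j$ embeds in ${\rm Aut}(N_j)$, and the image of $N_j$ is its unique minimal normal subgroup. Since $N\leq N_jC_j$, the images of $g_1,g_2$ generate $G_1/N_jC_j$. By Facts~\ref{fact:LM} and~\ref{fact:Gaschutz}, there are $n_{1j},n_{2j}\in N_j$ such that the images of $g_1n_{1j}$ and $g_2n_{2j}$ generate $G_1/C_j$. Set
\[
h_i=g_in_{i1}\cdots n_{ir}\quad(i=1,2),\qquad H=\langle h_1,h_2\rangle.
\]
Then $(h_1,h_2)$ lifts $\bar\bfg$, and $h_i\equiv g_in_{ij}$ modulo $C_j$. Hence $H$ maps onto $G_1/C_j$, and so it induces all inner automorphisms of $N_j$, for every $j$. By parts (c) and (b) of Lemma~\ref{lem:basic}, $H$ is $\calS$-full on $N$.

\textbf{Step B.} \textit{The general case.}
For each open normal subgroup $U$ of $G$ contained in $\ker\pi$, the set of $\calS$-full lifts of $\bar\bfg$ to $G/U$ is finite, and it is nonempty by Step~A. These sets form an inverse system by Lemma~\ref{lem:basic}(a). Any element of the inverse limit is a lift as required.
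\end{proof}

\subsection{Prescribing the Action on an Extension}\label{sec:stages}
A \textbf{stage} over a field $K$ consists of a finite Galois extension $E/K$ and an $\calS$-full pair $\bar\bfsigma$ in $\gal(E/K)$. Its \textbf{fixed field} is the fixed field of $\bar\bfsigma$ in $E$. A stage $(E',\bar\bfsigma')$ \textbf{extends} $(E,\bar\bfsigma)$ if $E\subseteq E'$ and $\bar\bfsigma'|_E=\bar\bfsigma$.

\begin{proposition}\label{prop:prescribe}
Let $(E,\bar\bfsigma)$ be a stage with fixed field $L$. Let $F/L$ be a finite Galois extension linearly disjoint from $E$ over $L$, and let $\bfw$ be an $\calS$-full pair in $\gal(F/L)$. Then some stage $(E',\bar\bfsigma')$ extending $(E,\bar\bfsigma)$ satisfies $F\subseteq E'$ and $\bar\bfsigma'|_F=\bfw$.
\end{proposition}

\begin{proof}
Choose a finite Galois extension $E'/K$ containing $EF$. By Lemma~\ref{lem:basic}, the elements $(\bar\sigma_i,w_i)$, $i=1,2$, form an $\calS$-full pair in
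\[
\gal(EF/L)=\gal(E/L)\times\gal(F/L).
\]
Lift it to an $\calS$-full pair $\bar\bfsigma'$ in $\gal(E'/L)$. The group $\langle\bar\bfsigma'\rangle$ is $\calS$-full on the subgroup $\gal(E'/E)$. It acts on $\gal(E/K)$ through $\langle\bar\bfsigma\rangle$, so it is $\calS$-full on that group too. By Lemma~\ref{lem:basic}(b) it is $\calS$-full on $\gal(E'/K)$.
\end{proof}

For countable $K$ we will use this proposition as follows. We list countably many tasks so that each appears infinitely often. We then build a chain of stages $(E_i,\bar\bfsigma_i)$ with fixed fields $L_i$, starting from $E_0=K$. At the $i$th step we carry out the $i$th task, if it applies to $L_i$. By Proposition~\ref{prop:lifting} we may also enlarge the $E_i$ so that their union is $K_s$. The limit $\bfsigma$ is then an $\calS$-full pair in $\gal(K)$, and $K_s(\bfsigma)=\bigcup_i L_i$.

\section{Principal Extensions and Uniformization}

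\subsection{Proof of Theorem~\ref{thm:main}}
We first translate fullness into the language of fields.

\begin{lemma}\label{lem:fields}
Let $\bfsigma$ be an $\calS$-full pair in $\gal(K)$, put $M=K_s(\bfsigma)$, and let $K\subseteq L\subseteq M$. Let $F/L$ be a finite Galois extension with group $G$, and let $H$ be the image of $\gal(M)$ in $G$. Then $H$ is $\calS$-full on $G$. If $G$ is almost simple with socle $T\in\calS$, then $T\leq H$.
\end{lemma}

\begin{proof}
Choose a finite Galois extension $E/K$ with $F\subseteq EL$. Then $G$ is a quotient of $\gal(EL/L)\cong\gal(E/E\cap L)$, and the latter group contains $\bfsigma|_E$. So $G$ is a $\langle\bfsigma|_E\rangle$-section of $\gal(E/K)$, and Lemma~\ref{lem:basic}(a) gives the first assertion.

In the almost simple case, for each $t\in T$ some $h\in H$ acts on $T$ as $t$ does. The centralizer of $T$ in $G$ is trivial, so $h=t$.
\end{proof}

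Now let $\calS$ be the class of all nonabelian finite simple groups. Proposition~\ref{prop:lifting}, applied to $\gal(K)\to1$, gives an $\calS$-full pair $\bfsigma$. Assertion (a) is Lemma~\ref{lem:fields}.

For (b), let $L'/L$ be a minimal extension in $M$, and let $G$, $V$ and $S$ be as in the definition of a principal extension. The image $H$ of $\gal(M)$ in $G$ lies in $V$. Suppose that $S$ is nonabelian. Let $T$ be a simple factor of $S$ and $R$ the projection of $V\cap S$ to $T$. Every element of $H$ that stabilizes $T$ also stabilizes $R$. By Lemma~\ref{lem:fields}, these elements induce all inner automorphisms of $T$. Hence $R$ is normal in $T$, so $R=1$ or $R=T$. \qed

\subsection{Proof of Theorem~\ref{thm:uniformization}}
Let $k$ be the field of definition of $C$. Apply Theorem~\ref{thm:main} to $K=k(t)$. The resulting field $M$ is infinite and $\gal(M)$ is generated by two elements, so $M$ is ample by assumption. Fact~\ref{fact:Fehm}, applied to an affine open subset of $C$, gives a point $P\in C(M)\smallsetminus C(k)$.

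Choose a maximal chain of fields
\[
K=L_0\subsetneq L_1\subsetneq\cdots\subsetneq L_m=K(P).
\]
Each $L_i/L_{i-1}$ is minimal, hence principal. Let $Y_i$ be the smooth projective curve over $k$ with function field $L_i$. Then $P$ defines a morphism $Y_m\to C$, which is nonconstant because $P\notin C(k)$. \qed

\section{Abelian Varieties}
Write $W_n=\{\pm1\}^n\rtimes S_n$ for the group of signed permutations.

\subsection{Covers with Group $W_n$}

\begin{lemma}\label{lem:prym}
Let $A$ be a nonzero abelian variety over a field $L$ of characteristic $0$. There are a smooth projective absolutely irreducible curve $\tilde X$, an involution $\iota$ of $\tilde X$, a nonconstant morphism $\varphi\colon\tilde X\to A$, and a cover $u\colon\tilde X/\iota\to\bbP^1$ of some degree $n$, all defined over $L$, such that:
\begin{enumerate}
\item $\varphi\circ\iota=-\varphi$;
\item the geometric and the arithmetic monodromy groups of $\tilde X\to\bbP^1$ both equal $W_n$.
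\end{enumerate}
\end{lemma}

\begin{proof}
By Bertini's theorem, $A$ contains a smooth projective absolutely irreducible curve $C$ over $L$. Choose a simple cover $v\colon C\to\bbP^1$ of degree at least $3$. Let $\tilde X$ be the normalization of the closure of
\[
\{(P,Q)\in C\times C\mid v(P)=v(Q),\ P\neq Q\}.
\]
It is absolutely irreducible, since the geometric monodromy group of $v$ is doubly transitive. Put $\iota(P,Q)=(Q,P)$ and $\varphi(P,Q)=P-Q$. Then (a) holds.

At a ramification point, $v$ has the form $z\mapsto z^2$ in formal coordinates. The branch $(z,-z)$ gives a fixed point of $\iota$ at which $\varphi$ vanishes. Since $\varphi$ is not identically zero, it is nonconstant. It also follows that the branch locus $B$ of $\tilde X\to\tilde X/\iota$ is nonempty.

Choose a simple cover $u$ which is injective on $B$ and has no branch point in $u(B)$, as in Section~\ref{sec:covers}. Both monodromy groups of $\tilde X\to\bbP^1$ are contained in $W_n$. The geometric one maps onto $S_n$. It also contains a single sign change, namely an inertia generator over a point of $u(B)$. Hence it is all of $W_n$.
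\end{proof}

\begin{proposition}\label{prop:affine}
Let $A$ be a nonzero abelian variety over an algebraically closed field $k$ of characteristic $0$. There are a tower $Y_m\to\cdots\to Y_0=\bbP^1$ of covers with primitive affine monodromy and a nonconstant morphism $Y_m\to A$.
\end{proposition}

\begin{proof}
Take the data of Lemma~\ref{lem:prym}, and let $F$ be the Galois closure of $k(\tilde X)/k(t)$. Write the generic fiber of $\tilde X\to\bbP^1$ as $\{x_1,\iota x_1,\ldots,x_n,\iota x_n\}$. The point
\[
P=\varphi(x_1)+\cdots+\varphi(x_n)\in A(F)
\]
is fixed by the subgroup $S_n$ that permutes the $x_i$. If $\tau$ is the first sign change, then
\begin{equation}\label{eq:sign}
P-\tau P=2\varphi(x_1).
\end{equation}
The right hand side is nonconstant, so $P$ is nonconstant.

Every group between $S_n$ and $W_n$ has the form $N\rtimes S_n$ with $N\leq\{\pm1\}^n$. If $N'\rtimes S_n$ is maximal in $N\rtimes S_n$, then the abelian normal subgroup $N$ is transitive on the cosets, so this primitive action is affine. A maximal chain of subgroups from $W_n$ down to $S_n$ therefore gives the required tower.
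\end{proof}

\subsection{Proof of Theorem~\ref{thm:rank}}
Let $\calS$ be the class of all nonabelian finite simple groups. We use the construction of Section~\ref{sec:stages}. The tasks are the pairs $(L',A)$, where $L'\subseteq K_s$ is a finite extension of $K$ and $A$ is a nonzero abelian variety over $L'$, taken up to isomorphism. Such a task applies to a stage if its fixed field contains $L'$.

Let $(E,\bar\bfsigma)$ be a stage with fixed field $L\supseteq L'$. Take the data of Lemma~\ref{lem:prym} for $A$ over $L$. By Fact~\ref{fact:Hilbert}, for infinitely many $a\in L$ the fiber $\{x_1,\iota x_1,\ldots,x_n,\iota x_n\}$ over $a$ has a splitting field $F$ with group $W_n$ which is linearly disjoint from $E$ over $L$.

The points $\varphi(x_i)$ have degree at most $2n$ over $L$. By Northcott's theorem, $A$ has only finitely many torsion points of such degree. Since $\varphi$ has finite fibers, we can choose $a$ so that $\varphi(x_1)$ has infinite order.

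Let $\bfw$ be a generating pair of $S_n\leq W_n$. The group $\langle\bfw\rangle$ is $\calS$-full on the abelian group $\{\pm1\}^n$ and on the quotient $S_n$. So $\bfw$ is $\calS$-full in $W_n$, by Lemma~\ref{lem:basic}. Extend the stage according to Proposition~\ref{prop:prescribe}.

The point $P=\sum_i\varphi(x_i)$ is rational over the fixed field of the new stage. By \eqref{eq:sign}, no nonzero multiple of $P$ lies in $A(L)$. Thus the rank of $A$ has increased.

Let $\bfsigma$ be the limit pair. As it is $\calS$-full, $M=K_s(\bfsigma)$ satisfies the conclusions of Theorem~\ref{thm:main}. Every nonzero abelian variety over $M$ is defined over some $L_i$, and its task is carried out infinitely often. Hence it has infinite rank over $M$. \qed

\section{PAC Fields which are PAC over no Proper Subfield}
In this section we prove Theorem~\ref{thm:PAC}. We require fullness only for some of the alternating groups, and use the others to produce rational points. Put
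\[
\calS=\{A_n\mid n\geq7,\ n\equiv1\ ({\rm mod}\ 3)\}.
\]

\subsection{Construction of the Field}

\begin{lemma}\label{lem:stabilizer}
Let $n\geq6$ be divisible by $3$. Then a generating pair of the point stabilizer $S_{n-1}$ is $\calS$-full in $S_n$.
\end{lemma}

\begin{proof}
Let $X\leq S_n$ be normalized by $S_{n-1}$. Then $X$ is normal in $XS_{n-1}$, which equals $S_{n-1}$ or $S_n$. So any nonabelian composition factor of $X$ is $A_{n-1}$ or $A_n$. Neither is in $\calS$, so the condition of fullness is empty.
\end{proof}

\begin{proposition}\label{prop:construct}
Let $K$ be a countable Hilbertian field of characteristic $0$. There is an $\calS$-full pair $\bfsigma$ in $\gal(K)$ such that $M=K_s(\bfsigma)$ is PAC and $\gal(M)\cong\hat F_2$.
\end{proposition}

\begin{proof}
We use the construction of Section~\ref{sec:stages} with two kinds of tasks. Let $(E,\bar\bfsigma)$ be the current stage and $L$ its fixed field. As a finite extension of $K$, the field $L$ is Hilbertian.

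A task of the first kind is an absolutely irreducible polynomial $f\in K_s[X,Y]$. It applies when $f\in L[X,Y]$. Let $C$ be the smooth projective model of the curve $f=0$. A multiple of a very ample divisor gives a simple cover $C\to\bbP^1$ over $L$ whose degree $n\geq6$ is divisible by $3$. Choose a fiber as in Fact~\ref{fact:Hilbert}, all of whose points lie over the affine curve $f=0$. By Lemma~\ref{lem:stabilizer} and Proposition~\ref{prop:prescribe}, we can extend the stage so that the new pair fixes a point of this fiber. Then $f$ has a zero in the new fixed field.

A task of the second kind is a finite group $W$ with a generating pair $\bfw$. It applies when $W$ is regular over $L$. Fact~\ref{fact:Hilbert} then gives a Galois extension $F/L$ with group $W$ which is linearly disjoint from $E$ over $L$. The pair $\bfw$ is $\calS$-full by Lemma~\ref{lem:basic}(c). We extend the stage so that the new pair restricts to $\bfw$ on $F$.

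Let $\bfsigma$ be the limit. By the tasks of the first kind, every absolutely irreducible plane curve over $M$ has an $M$-point. So $M$ is PAC (\cite{FJ}, Theorem~11.2.3). By Fact~\ref{fact:FV}, each finite group is regular over $M$, and hence over $L_i$ for all large $i$. By the tasks of the second kind, every two-generated finite group is then a quotient of $\gal(M)$. Thus the finitely generated profinite groups $\gal(M)$ and $\hat F_2$ have the same finite quotients, and so they are isomorphic.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:PAC}}
Let $M$ be as in Proposition~\ref{prop:construct}. Suppose that $K\subseteq K_0\subsetneq M$ and that $M/K_0$ is PAC. Choose a finite extension $L/K_0$ in $M$ of degree $d\geq2$, and write
\[
B=L\otimes_{K_0}M=M_1\times\cdots\times M_r.
\]
Here the $M_i$ are fields, and $M_1=M$ corresponds to the inclusion $L\subseteq M$. Since $d\geq2$, we have $r\geq2$.

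Choose $n>d$ with $A_n\in\calS$. As $\gal(M)\cong\hat F_2$, there is a polynomial $g\in M[X]$ of degree $n$ with group $S_n$. Its group over $M_2$ has index less than $n$ in $S_n$, so it contains $A_n$. Put
\[
R_2=M_2[X]/(g),\qquad R_i=M_i^n\ \ (i\neq2),\qquad R=R_1\times\cdots\times R_r.
\]
Then $R$ is an \'etale $B$-algebra of rank $n$.

Regard $R$ as an affine space of dimension $nd$ over $M$. Let $V$ be the open subset of elements whose characteristic polynomial over $B$ has invertible discriminant. A basis of $L/K_0$ identifies the space of monic polynomials of degree $n$ over $B$ with $\bbA^{nd}$. Under this identification, $K_0^{nd}$ corresponds to the polynomials over $L$.

The characteristic polynomial defines a morphism $\nu\colon V\to\bbA^{nd}$ over $M$. Over the algebraic closure it is a product of $d$ copies of the map from roots to coefficients, so it is dominant and separable. Since $M/K_0$ is PAC, there is $x\in V(M)$ such that $f=\nu(x)$ lies in $L[X]$.

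The polynomial $f$ is separable. Its image in $M_2[X]$ defines the field $R_2$, so its group over $M_2$ contains $A_n$. As $L$ embeds in $M_2$, the group of $f$ over $L$ is $A_n$ or $S_n$. By Lemma~\ref{lem:fields}, the group of $f$ over $M$ contains $A_n$. But the image of $f$ in $M_1[X]=M[X]$ is the characteristic polynomial of an element of $M^n$, so $f$ splits over $M$. This contradiction completes the proof. \qed

\end{document}
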